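# Autoequivalences and stability conditions of local del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be the total space of the canonical bundle of a del Pezzo surface $X$. Nordskova–Van den Bergh and Bousseau proved that the non-commutative crepant resolutions (NCCRs) of the anticanonical cone over $X$ are connected by mutations. We study the derived equivalences between these NCCRs and $Y$. We show that the autoequivalences which are linear over the cone and preserve the principal component of the stability manifold are generated by the shift, line bundles and a single spherical twist. We also show that the NCCR hearts in this component are exactly those reached by mutations, shifts and line bundles. This extends the generation theorem of Bayer and Macrì from $\mathbb P^2$ to all del Pezzo surfaces.

## 1. Introduction

### 1.1. Main results

Let $X$ be a smooth del Pezzo surface over $\mathbb C$. Put $R=\bigoplus_{k\ge0}\Gamma(X,\omega_X^{-k})$ and $Y=\operatorname{Tot}(\omega_X)$, so that $Y\to\operatorname{Spec}R$ is a crepant resolution. By [NV, Bou] all basic graded NCCRs of $R$ are related by mutations.

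That theorem compares algebras. Each of these algebras is derived equivalent to $Y$ in infinitely many ways, and one would like to know whether mutations also account for the equivalences. The standard framework for this question is the space $\operatorname{Stab}(\mathcal D)$ of stability conditions on the category $\mathcal D\subset D^b(Y)$ of complexes supported on the zero section.

A stability condition is *geometric* if the sheaves $\mathcal O_x$, $x\in X$, are stable of the same phase. Let $G$ be the group generated by the shift, tensor products with line bundles, and the spherical twist $T_{\mathcal O_X}$.

**Theorem 1.1** (Proposition 4.3, §6). *The geometric stability conditions lie in a single component $\operatorname{Stab}^\dagger$ of $\operatorname{Stab}(\mathcal D)$. An $R$-linear Fourier–Mukai autoequivalence of $D^b(Y)$ preserves $\operatorname{Stab}^\dagger$ if and only if it belongs to $G$.*

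We deduce this from a description of the whole component. For a set $I$ of disjoint $(-1)$-curves on $X$, let $Y_I$ be the flop of $Y$ in these curves and let $F_I:D^b(Y_I)\to D^b(Y)$ be the flop functor.

**Theorem 1.2** (§6). *For every $\sigma\in\operatorname{Stab}^\dagger$ there are $g\in G$ and $I$ such that the objects $gF_I(\mathcal O_y)$, for $y$ in the exceptional fibre of $Y_I$, are $\sigma$-semistable of the same phase. For $\sigma$ in a dense open subset they can be taken stable.*

Together with [NV], this gives a derived form of the connectedness of NCCRs. An *NCCR heart* in $\mathcal D$ is the image of the finite length modules supported at the vertex, over a basic graded NCCR, under an $R$-linear equivalence given by a tilting complex.

**Theorem 1.3** (§6). *Fix a very strong exceptional collection on $X$, with NCCR heart $\mathcal B$. An NCCR heart supports a stability condition in $\operatorname{Stab}^\dagger$ if and only if it is obtained from $\mathcal B$ by simple tilts, shifts and tensor products with line bundles.*

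We do not prove that $\operatorname{Stab}(\mathcal D)$ is connected, which would make $G$ the full group of $R$-linear Fourier–Mukai autoequivalences. Nor do we prove that $\operatorname{Stab}^\dagger$ is simply connected.

### 1.2. Method of proof

We follow the skyscraper sheaves through the walls on which they are destabilised. On a wall they lie in an abelian category of finite length. This forces a destabilising sheaf of positive rank to be an exceptional bundle (Lemma 5.3), so no classification of stable sheaves on $X$ is needed. The remaining walls come from extremal rays. In each case we write down the stable objects on the other side, using twists and flops. The argument is uniform in the degree of $X$.

### 1.3. Context for this paper

For $X=\mathbb P^2$, Theorems 1.1 and 1.2 are due to Bayer and Macrì [BM]. They use the Drézet–Le Potier classification, and they also prove simple connectedness. The strategy of studying the boundary of the geometric chamber comes from Bridgeland's work on K3 surfaces [Br2]. For flops it appears in [To], and our types of wall are the analogues of those in [CI].

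Hearts attached to helices were studied by Bridgeland and Stern [BSt]. Hara and Hirano [HH] study the part of the stability manifold covered by hearts reachable by mutation, for any isolated Gorenstein threefold singularity. Here we treat the entire component. The proof of Proposition 4.3 adapts arguments for projective surfaces from [BMS, FLZ, De].

## 2. Notation and Conventions

We write $\pi:Y\to X$ for the projection. Objects on a compact surface inside a threefold are identified with their push-forwards. The class of a skyscraper sheaf in $K_0(\mathcal D)=K_0(X)$ is denoted by $\delta$. It is primitive.

Stability conditions $\sigma=(Z,\mathcal P)$ satisfy the support property: $\|E\|\le C|Z(E)|$ for semistable $E$. By [Br1], $\sigma$ deforms over a ball around $Z$ whose radius depends only on $C$. Along a path with $\operatorname{Im}Z$ constant, the heart $\mathcal P(0,1]$ is constant. When $Z(\delta)\neq0$ we use the $\mathbb C$-action to normalise $Z(\delta)=-1$, with skyscraper sheaves of phase $1$.

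Twists are defined by the triangle $\operatorname{RHom}(A,E)\otimes A\to E\to T_AE$. Thus $T_A^{-1}A=A[2]$.

A sheaf is *pure* if it has no non-zero subsheaf of dimension $\le1$.

## 3. Preliminaries

### 3.1. Twists along exceptional objects

For a smooth compact surface $S$ in a Calabi–Yau threefold $Y'$, and $E,F\in D^b(S)$, there is a triangle
$$\operatorname{RHom}_S(E,F)\to\operatorname{RHom}_{Y'}(E,F)\to\operatorname{RHom}_S(E,F\otimes\omega_S)[-1].\tag{3.1}$$
Hence exceptional objects on $S$ are spherical on $Y'$.

We use the following facts about del Pezzo surfaces (see [KO] and [NV, §4]).

- Torsion-free exceptional sheaves are locally free and slope stable for $-K$.
- Every exceptional object belongs to a full exceptional collection.
- All full exceptional collections are related by braid mutations and shifts.

**Lemma 3.1.** *The twists along the members of any full exceptional collection on $X$ generate the same subgroup $G_0\subset G$. It contains the twist along every exceptional object.*

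*Proof.* For an exceptional pair $(E,F)$, (3.1) gives $T_EF=L_EF$. So $T_{L_EF}=T_ET_FT_E^{-1}$, and the subgroup is unchanged by braid mutations. It lies in $G$ because $X$ has a full exceptional collection of line bundles, and the twist along a line bundle is conjugate in $G$ to $T_{\mathcal O_X}$. ∎

### 3.2. Flops and charts

A $(-1)$-curve $C\subset X$ has normal bundle $\mathcal O(-1)^{2}$ in $Y$. The exceptional fibre of $Y_I$ consists of the blow-down $X_I$ of $X$ and the flopped curves $C'$, each meeting $X_I$ transversally in one point. Its cone of curves is
$$\operatorname{NE}(X_I)\oplus\bigoplus_{C\in I}\mathbb R_{\ge0}[C'].\tag{3.2}$$
A $(-1)$-curve of $X_I$ meets no $C'$, since $X$ has no curves of self-intersection $\le-2$. So flopping an extremal curve of $Y_I$ produces some $Y_J$.

Let $Y\xleftarrow{p}W\xrightarrow{q}Y_I$ be the common blow-up, with exceptional divisors $E_C$, and put $F_I=Rp_*Lq^*$. The functors $Rp_*(\mathcal O(\sum k_CE_C)\otimes Lq^*-)$ are equivalences, and their inverses have the same form. Any two of them differ by twists along sheaves $\mathcal O_C(l)$ and their inverses ([BO], [ADM, Theorem A]).

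**Definition 3.2.** A *chart* is an equivalence $gF_I:D^b(Y_I)\to D^b(Y)$ with $g\in G$. Its *chamber* is the set of stability conditions for which the images of the skyscraper sheaves of the exceptional fibre are stable of the same phase.

**Lemma 3.3.** *Charts are closed under precomposition with line bundles on $Y_I$, with $T_A^{\pm1}$ for exceptional bundles $A$ on $X_I$, and with the flop functor of an extremal curve.*

*Proof.* For a line bundle $N$ on $Y_I$ we have $q^*N=p^*N'\otimes\mathcal O(\sum k_CE_C)$. So the first claim follows from the facts above and Lemma 3.1. The third follows in the same way, as flops in disjoint curves compose. Finally $q^{-1}(X_I)$ is the strict transform of $X$, so $F_I(A)$ is the pull-back of $A$ to $X$. This is exceptional, and $F_IT_A=T_{F_I(A)}F_I$. ∎

### 3.3. Walls

We recall the wall and chamber structure for the class $\delta$ ([Br2, §9], [BM, §3]). Semistability is a closed condition. If $Z_\sigma(\delta)\ne0$, then $\sigma$ has a neighbourhood with the following properties, all stability conditions being normalised.

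1. There are finitely many *walls* $\operatorname{Im}Z(v)=0$, with $v\notin\mathbb Q\delta$, away from which the set of stable objects of class $\delta$ is locally constant.
2. Let $E\in\mathcal P_\sigma(1)$ have class $\delta$, and let $\tau$ lie in the neighbourhood. Then $E$ is $\tau$-stable if and only if $\operatorname{Im}Z_\tau(N)>0$ for all proper non-zero subobjects $N\subset E$ in $\mathcal P_\sigma(1)$.

In particular the chamber of a chart is open.

## 4. Geometric stability conditions

### 4.1. Phases of sheaves

Here we work on any $Y_I$, with objects supported on the exceptional fibre. The *rank* $r(N)$ is the alternating sum of the lengths of the cohomology sheaves of $N$ at the generic point of $X_I$.

**Lemma 4.1.** *Assume that $\mathcal O_y\in\mathcal P(1)$ for all $y$ in the exceptional fibre.*

1. *Let $N\in\mathcal P(<1)$, or let $N\in\mathcal P(1)$ with $\operatorname{Hom}(\mathcal O_y,N)=0$ for all $y$. Then $H^i(N)=0$ for $i<-1$, and $H^{-1}(N)$ is pure.*
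2. *We have $\mathcal P(>0)\subset D^{\le0}$. Sheaves lie in $\mathcal P[-1,1]$, and sheaves of dimension $\le1$ lie in $\mathcal P[0,1]$.*
3. *If $0\neq N\in\mathcal P(1)$ has no non-zero maps to or from any $\mathcal O_y$, then $N[-1]$ is a pure sheaf. In particular $r(N)<0$.*

*Proof.* At $y$, the minimal complex of free modules representing $N$ has rank $\dim\operatorname{Ext}^i(N,\mathcal O_y)=\dim\operatorname{Ext}^{3-i}(\mathcal O_y,N)$ in degree $-i$.

In case (1) this complex lives in degrees $\ge-2$. Its first differential is injective because $N$ is torsion. So $H^{-1}(N)$ embeds in a module of projective dimension $\le1$ and is pure. In case (3) the complex lives in degrees $-2$ and $-1$. For $N\in\mathcal P(>0)$ it lives in degrees $\le0$.

It follows that $\mathcal P(>1)\subset D^{\le-1}$ and $\mathcal P(<-1)\subset D^{\ge1}$, which bounds the phases of a sheaf. An object of $\mathcal P(<0)$ is locally a complex of free modules in degrees $\ge-1$. It therefore receives no non-zero map from a sheaf of codimension $\ge2$. ∎

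### 4.2. The principal component

We now work on $Y$, and write $(r,c_1,\operatorname{ch}_2)$ for the Chern character of $\pi_*N$. Let $H$ be an ample real class on $X$, and put $\mu=H\cdot c_1/r$.

For a sheaf $F\in\mathcal D$, the slope filtration of $\pi_*F$ is preserved by the action $\pi_*F\otimes\omega_X^{-1}\to\pi_*F$, since $H\cdot K_X<0$. So $F$ has a slope filtration, and its semistable factors satisfy the Bogomolov inequality $c_1^2-2r\operatorname{ch}_2\ge0$.

Let $\mathcal A_{H,\beta}\subset\mathcal D$ be the tilted heart consisting of the $N$ for which $H^{-1}(N)$ is pure with slopes $\le\beta$ and $H^0(N)$ has slopes $>\beta$.

**Lemma 4.2.** *Let $\sigma$ be geometric and write $\operatorname{Im}Z=H\cdot c_1-\beta r$. Then $H$ is ample and $\mathcal P(0,1]=\mathcal A_{H,\beta}$.*

*Proof.* By Lemma 4.1(3), a stable object of phase $1$ is a skyscraper sheaf or the shift of a pure sheaf. Hence an object of $\mathcal P(1)$ has $r\le0$, with equality only for zero-dimensional sheaves.

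By Lemma 4.1, $\mathcal P(0,1]$ is the tilt of the category of sheaves at a torsion pair whose torsion-free class consists of pure sheaves. We have $\operatorname{Im}Z\le0$ on that class, and $\operatorname{Im}Z>0$ on positive-dimensional members of the torsion class. Thus $H$ is positive on curves, hence ample, and the torsion pair is the stated one. ∎

**Proposition 4.3.** *All geometric stability conditions lie in one connected component.*

*Proof.* Let $\sigma=(Z,\mathcal P)$ be geometric with heart $\mathcal A=\mathcal A_{H,\beta}$. Put $Z_t=Z+tr$.

*Step 1. The path $Z_t$, $t\ge0$, lifts to stability conditions $\sigma_t$ with heart $\mathcal A$.*

Being geometric is an open condition. Varying $\beta$ and applying Lemma 4.2, we find $\epsilon>0$ such that $\operatorname{Re}Z(F)>0$ for all slope semistable $F$ with $|\mu(F)-\beta|<\epsilon$.

Let $A\in\mathcal A$ be $\sigma$-semistable of phase $>1/2$. The last slope factor of $H^0(A)$ is a quotient of $A$ in $\mathcal A$, so its slope is $\ge\beta+\epsilon$. Hence $r(A)\le\operatorname{Im}Z(A)/\epsilon$. If the phase is $<1/2$, the first slope factor of $H^{-1}(A)$ similarly gives $r(A)\ge-\operatorname{Im}Z(A)/\epsilon$.

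Given $t_0$, we can therefore choose $\eta>0$ such that for $0\le t\le t_0$,
$$\operatorname{Re}Z_t(A)\le-\tfrac12|Z(A)|\ \text{ if }\phi(A)>1-\eta,\qquad \operatorname{Re}Z_t(A)\ge\tfrac12|Z(A)|\ \text{ if }\phi(A)<\eta.$$

Suppose the path has been lifted up to $t\le t_0$, and let $E\in\mathcal A$ be $\sigma_t$-semistable. If $\operatorname{Im}Z(E)=0$, then $E\in\mathcal P(1)$ and $|Z_t(E)|\ge|Z(E)|$.

Otherwise let $E^+$ and $E^-$ be the parts of $E$ with $\sigma$-phases $>1-\eta$ and $<\eta$. Semistability of $E$ bounds both $-\operatorname{Re}Z_t(E^+)$ and $\operatorname{Re}Z_t(E^-)$ by $|Z_t(E)|$. So $E^+$ and $E^-$ each have $\sigma$-mass at most $2|Z_t(E)|$. The rest of $E$ has $\sigma$-mass at most $\operatorname{Im}Z(E)/\sin\pi\eta$.

Thus the support constant of $\sigma_t$ is bounded in terms of $t_0$, and the whole path lifts.

*Step 2. Assume $H$ and $\beta$ are rational. Choose $C>0$ with $D^2+C(H\cdot D)^2\ge0$ for all effective divisors $D$, and put*
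$$Q=c_1^2-2r\operatorname{ch}_2+C(\operatorname{Im}Z)^2.$$
*Then for $t\gg0$, every $\sigma_t$-semistable object satisfies $Q\ge0$.*

By the Hodge index theorem, $Q$ is negative definite on $\ker Z_t$ for $t\gg0$. In this range the classes with $Q\ge0$ and central charge on a given ray form a convex cone.

We use induction on the discrete quantity $\operatorname{Im}Z(E)$, for $E\in\mathcal A$. If $\operatorname{Im}Z(E)>0$ and $E$ is strictly semistable for some $t'\ge t$, apply the induction hypothesis to its stable factors.

Otherwise either $\operatorname{Im}Z(E)=0$, or $E$ is stable for all $t'\ge t$. In the latter case no subobject has a smaller value of $r/\operatorname{Im}Z$. In both cases $E$ is one of the following:

- a sheaf of dimension $\le1$;
- a slope semistable pure sheaf;
- a complex with $H^{-1}(E)$ slope semistable and $H^0(E)$ of dimension zero.

The choice of $C$ and the Bogomolov inequality give $Q(E)\ge0$.

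*Step 3. Conclusion.*

Let $Z'$ be a normalised central charge whose class $H'$ is close to $H$. For $t\gg0$, the form $Q$ is negative definite on the kernels of all central charges on the segment from $Z+tr$ to $Z'+tr$. How close $H'$ must be depends only on $C$ and $H$. It can be chosen uniformly for $H$ in a compact set of ample classes.

By [BMS, Proposition A.5], such a segment lifts to a path starting at $\sigma_t$, along which $Q\ge0$ holds for semistable objects. Since $Q(\delta)=0$, all stable factors of a semistable object of class $\delta$ have classes proportional to $\delta$. As $\delta$ is primitive, the skyscraper sheaves remain stable along the path.

So the component of $\sigma$ contains a geometric stability condition with central charge $Z'+tr$. If $Z'$ comes from a geometric $\sigma'$, then this stability condition is $\sigma'_t$, by Lemma 4.2. Any two geometric stability conditions can thus be joined: perturb them so that $H$ and $\beta$ are rational, and take finitely many such steps. ∎

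### 4.3. Helices

Let $(E_0,\dots,E_{n-1})$ be a very strong exceptional collection, that is, a thread of a geometric helix. Then $\pi^*\bigoplus E_i$ is a tilting bundle on $Y$. Let $\mathcal B\subset\mathcal D$ be the associated heart of finite length.

All iterated simple tilts of $\mathcal B$ have finite length and spherical simple objects [BSt, NV]. Such a heart and its simple tilts support stability conditions in the same component. Its image under $T_S^{\pm1}$, for $S$ simple, is obtained by two simple tilts [BSm, §7].

The object $E_0$ is simple in $\mathcal B$. The functor $T_{E_0}^{-1}$ sends $\pi^*E_0$ to $\pi^*(E_0\otimes\omega_X^{-1})$ and fixes the other $\pi^*E_i$. So it carries $\mathcal B$ to the heart of the next thread. Repeating this and using Lemma 3.1, we obtain:

> (4.1) The set of iterated simple tilts of $\mathcal B$ contains the hearts of all threads of the helix, and it is preserved by $G_0$.

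**Lemma 4.4.** *Geometric stability conditions exist, and $\mathcal B$ supports stability conditions in their component $\operatorname{Stab}^\dagger$. The group $G$ preserves $\operatorname{Stab}^\dagger$.*

*Proof.* Take $H=-K_X$ and $\beta$ irrational. After changing the thread we may assume $\beta<\mu(E_i)<\beta+K_X^2$ for all $i$. By Serre duality and stability of $E_i$, the complex $\operatorname{RHom}(\pi^*E_i,N)$ lives in degrees $0,1$ for $N\in\mathcal A_{H,\beta}$. Hence $\mathcal B$ is a tilt of $\mathcal A_{H,\beta}$. Each of its objects has a subobject in $\mathcal A_{H,\beta}[1]$ with quotient in $\mathcal A_{H,\beta}$.

It follows that every subobject $N\subset\mathcal O_x$ in $\mathcal B$ lies in $\mathcal A_{H,\beta}$. So $\theta=H\cdot c_1-\beta r$ satisfies $\theta(N)\ge0$. Equality forces $N$ to be zero-dimensional, and then $N=0$ or $N=\mathcal O_x$. The stability function $\theta+i\cdot\mathrm{length}$ on $\mathcal B$ is therefore geometric.

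Shifts and line bundles preserve geometric stability conditions, and $G_0$ preserves the component by (4.1). ∎

## 5. Crossing a wall

### 5.1. Setting

We work on some $Y_I$. Let $\sigma$ be a general point of a wall, on one side of which all $\mathcal O_y$ are stable of phase $1$. Here *general* means that the kernel $\Pi$ of $\operatorname{Im}Z$ on $K_0\otimes\mathbb Q$ is a plane.

Put $\mathcal W=\mathcal P(1)$. This is an abelian category of finite length whose classes lie in $\Pi$. By §3.3 there is a linear form $b$ on $\Pi$, with kernel $\mathbb Q\delta$, such that $b>0$ on every proper non-zero subobject of every $\mathcal O_y$ in $\mathcal W$.

**Proposition 5.1.** *There is an equivalence $\Psi:D^b(Y_J)\to D^b(Y_I)$, composed of the functors in Lemma 3.3, such that all $\Psi(\mathcal O_y)$ are stable of phase $1$ on the other side of the wall.*

We must arrange that $\Psi(\mathcal O_y)\in\mathcal W$ and that $b<0$ on its proper non-zero subobjects. If all $\mathcal O_y$ are simple in $\mathcal W$, we take $\Psi=\mathrm{id}$. Assume from now on that this is not so.

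Write $r=\lambda b$ on $\Pi$. The duality $\mathbb D=R\mathcal Hom(-,\mathcal O)[3]$ fixes skyscraper sheaves, preserves $r$, and exchanges subobjects with quotients. So it changes the sign of $\lambda$. It also conjugates $T_A$ to $T_{\mathbb DA}^{-1}$. We may therefore assume $\lambda\ge0$.

Call $N\in\mathcal W$ *positive* if $b>0$ on all its non-zero subobjects. Proper subobjects of $\mathcal O_y$ are positive. Quotients of $\mathcal O_y$ have $b\le0$, so $\operatorname{Hom}(\mathcal O_y,N)=0$ for positive $N$.

**Lemma 5.2.** *Let $N\in\mathcal W$ satisfy $\operatorname{Hom}(\mathcal O_y,N)=0$ for all $y$.*

1. *We have $H^0(N)\in\mathcal W$.*
2. *If $N$ is positive, or if $N$ is simple and $H^0(N)\ne0$, then $N$ is a sheaf.*
3. *If $\lambda>0$ and $N$ is a sheaf, then $N$ is pure.*

*Proof.* (1) By Lemma 4.1 there is a triangle $N\to H^0(N)\to F[2]$ with $F=H^{-1}(N)$ pure. Both outer terms have phases $\ge1$, while a sheaf has phases $\le1$.

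(2) Let $K$ and $Q$ be the kernel and cokernel of $N\to H^0(N)$ in $\mathcal W$. They fit into a triangle $K[1]\to F[2]\to Q$.

Suppose $b(Q)>0$. Among the quotients of $Q$ with maximal $b$, choose one, $Q'$, of minimal length. It is non-zero and positive, so it lies in $D^{\ge-1}$. The surjection $Q\to Q'$ then vanishes on $F[2]$. So it factors through $K[2]$ and is zero, a contradiction.

Hence $b(Q)\le0$. Under either hypothesis $b(K)\ge0$. Therefore $r(F)=\lambda(b(Q)-b(K))\le0$, and $F=0$.

(3) Let $T\subset N$ be the maximal subsheaf of dimension $\le1$. The sheaf $N/T$ is an extension of $T[1]\in\mathcal P[1,2]$ by $N$, so it lies in $\mathcal W$. Thus $[T]\in\Pi$ has rank zero, and is a multiple of $\delta$. So $T$ is zero-dimensional, and hence zero. ∎

### 5.2. The case $\lambda>0$

**Lemma 5.3.** *Up to isomorphism there is exactly one simple object $A$ of $\mathcal W$ which is a pure sheaf. It is an exceptional bundle on $X_I$.*

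*Proof.* A simple proper subobject of some $\mathcal O_y$ is a pure sheaf by Lemma 5.2, so such an object exists. Let $A$ be any one of them.

A non-zero section of $\omega_X^{-1}$ is a function on $Y_I$ vanishing to order one along $X_I$. It acts on $A$ by zero, since $\operatorname{End}(A)=\mathbb C$. By purity, $A$ is a torsion-free sheaf on $X_I$. Moreover $\operatorname{Ext}^2_{X_I}(A,A)=0$, since $\operatorname{End}(A)=\mathbb C$ and $-K_{X_I}$ is effective and non-zero.

Suppose that $\operatorname{Ext}^1_{X_I}(A,A)\ne0$, so that $\chi_{X_I}(A,A)\le0$. We construct sheaves $N_k$ on $X_I$ which are $k$-fold extensions of $A$ and satisfy $\operatorname{Hom}(N_k,A)=\mathbb C$. Take $N_1=A$. As $\chi_{X_I}(N_k,A)\le0$, there is a non-split extension
$$0\to A\to N_{k+1}\to N_k\to0,$$
and it again has $\operatorname{Hom}(N_{k+1},A)=\mathbb C$.

Each $N_k$ has simple top in $\mathcal W$. So for $x\in X_I$,
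$$k\,r(A)\le\dim\operatorname{Hom}(N_k,\mathcal O_x)\le\operatorname{length}_{\mathcal W}(\mathcal O_x).$$
This fails for large $k$. Hence $A$ is exceptional, and so it is a bundle.

Two such objects $A,A'$ have the same $c_1/r$, as their classes lie in $\Pi$. Riemann–Roch gives
$$\chi_{X_I}(A,A')=\frac{r(A)^2+r(A')^2}{2r(A)r(A')}>0,$$
and $\operatorname{Ext}^2_{X_I}(A,A')=0$ by slope stability. So $\operatorname{Hom}(A,A')\ne0$, and $A\cong A'$. ∎

**Lemma 5.4.** *Every pure sheaf $N\in\mathcal W$ is a direct sum of copies of $A$.*

*Proof.* Assume $N\neq0$. A simple subobject of $N$ has non-zero $H^0$ and receives no non-zero map from any $\mathcal O_y$. By Lemmas 5.2 and 5.3 it is $A$.

Let $N'=N/A$ in $\mathcal W$. As $\operatorname{Ext}^1(\mathcal O_y,A)=0$, we have $\operatorname{Hom}(\mathcal O_y,N')=0$. By Lemma 5.2(1), the class of $H^{-1}(N')$ lies in $\Pi$.

The sheaf $H^{-1}(N')$ is the kernel of the map of sheaves $A\to N$. It has smaller rank than $A$, because $N$ is pure. If it were non-zero it would have the same slope as $A$, contradicting stability. So $N'$ is a sheaf, and it is pure by Lemma 5.2(3). We conclude by induction on the length, using $\operatorname{Ext}^1(A,A)=0$. ∎

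*Proof of Proposition 5.1 for $\lambda>0$.* We take $\Psi=T_A$. By Lemmas 5.2 and 5.4, every proper subobject of $\mathcal O_y$ is a sum of copies of $A$.

If $y\notin X_I$, then $\mathcal O_y$ is simple and is fixed by $T_A$.

If $y\in X_I$, then $\mathcal O_y$ has a unique maximal proper subobject $A^{r(A)}$, with simple quotient $B_y$. The space $\operatorname{Ext}^i(A,\mathcal O_y)$ has dimension $r(A)$ for $i=0,1$ and vanishes otherwise. So there is an exact sequence in $\mathcal W$
$$0\to B_y\to T_A\mathcal O_y\to A^{r(A)}\to0.$$
Also $\operatorname{Hom}(A,T_A\mathcal O_y)=\operatorname{Hom}(A[2],\mathcal O_y)=0$. Hence every non-zero subobject of $T_A\mathcal O_y$ contains $B_y$. The quotient by a proper one is a non-zero sum of copies of $A$, so the subobject has $b<0$. ∎

### 5.3. The case $\lambda=0$

The simple objects of $\mathcal W$ are now of three kinds.

- Those with $b>0$ are one-dimensional sheaves without zero-dimensional subsheaves, by Lemma 5.2.
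- Those with $b<0$ are the shifts by $[1]$ of such sheaves, by duality.
- Those with $b=0$ are skyscraper sheaves, by Lemma 4.1(3).

In particular $\mathcal W\subset D^{[-1,0]}$.

By Lemma 4.1(2), $\operatorname{Im}Z\ge0$ on curves. Call an irreducible curve *null* if $\operatorname{Im}Z$ vanishes on it. Null curves exist, and $\mathcal O_y$ is simple if $y$ lies on none of them. As $\Pi$ is a plane, they span an extremal ray of (3.2). So one of the following holds:

- (a) there is a single null curve, with normal bundle $\mathcal O(-1)^2$;
- (b) the null curves are the fibres of a $\mathbb P^1$-bundle $X_I\to\mathbb P^1$;
- (c) $X_I=\mathbb P^2$ and all curves in it are null.

**Lemma 5.5.** *Case (c) does not occur. In cases (a) and (b) there is an integer $k$ such that $\mathcal O_C(k)$ and $\mathcal O_C(k-1)[1]$ are simple in $\mathcal W$ for every null curve $C$.*

*Proof.* Let $C$ be a null curve, taken to be a line in case (c). The Harder–Narasimhan factors of $\mathcal O_C(j)$ have phases $1$ and $0$. They are sheaves because $\mathcal W\subset D^{[-1,0]}$. A proper quotient of $\mathcal O_C(j)$ is zero-dimensional, so it cannot have phase $0$. Hence $\mathcal O_C(j)$ is semistable.

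Its phase is determined by the sign of $Z(\mathcal O_C)-j$. So there is $k$, independent of $C$, such that the phase is $1$ for $j\ge k$ and $0$ for $j<k$. Then $\mathcal O_C(k)\subset\mathcal O_y$ in $\mathcal W$ for all $y\in C$.

Let $A$ be a simple subobject of $\mathcal O_C(k)$. It is a one-dimensional sheaf whose support contains $C$. In case (c), varying the line through $y$ would give infinitely many simple subobjects of $\mathcal O_y$, pairwise non-isomorphic. This is impossible.

In cases (a) and (b) the support of $A$ is $C$. The sheaf $A|_C$ has no quotient $\mathcal O_C(j)$ with $j<k$, and the conormal bundle of $C$ is nef. Filtering by powers of the ideal of $C$, we see that $A$ is an iterated extension of skyscraper sheaves and sheaves $\mathcal O_C(j)$ with $j\ge k$. All of these lie in $\mathcal W$. As $A$ is simple and maps non-trivially to $\mathcal O_C(k)$, we get $A=\mathcal O_C(k)$. The claim about $\mathcal O_C(k-1)[1]$ is dual. ∎

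*Proof of Proposition 5.1 for $\lambda=0$.* It suffices to find $\Psi$ sending each skyscraper sheaf either to a skyscraper sheaf off the null curves, or to an extension
$$\mathcal O_C(k-1)[1]\to E\to\mathcal O_C(k).\tag{5.1}$$
Such an $E$ is indecomposable, since $\Psi$ is an equivalence. Its only proper non-zero subobject is then $\mathcal O_C(k-1)[1]$, which has $b<0$.

In case (a), take the flop functor of $C$ followed by a line bundle of degree $k$ on $C$. The derived pull-back of a point of the flopped curve has cohomology $\mathcal O(-1)$ and $\mathcal O$, in degrees $-1$ and $0$, on a line mapping isomorphically to $C$. This gives (5.1).

In case (b), let $f$ be the class of a fibre. Choose a line bundle $A$ on $X_I$ of degree $k$ on the fibres. Put $B=A(f)$ and $\Psi=T_AT_B$. This functor fixes $\mathcal O_y$ for $y\notin X_I$.

Let $y$ lie on a fibre $C$, with ideal sheaf $\mathcal I_y\subset\mathcal O_{X_I}$. From (3.1) we get $T_AB=A(-f)[1]$ and $T_B^{-1}A=A(2f)[-1]$, together with triangles
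$$\mathcal I_yB[1]\to T_B\mathcal O_y\to B,\qquad \mathcal O_C(k-1)\to T_A(\mathcal I_yB)\to A[-1].$$
Hence $E=\Psi(\mathcal O_y)$ fits into a triangle
$$\mathcal O_C(k-1)[1]\to E\to\operatorname{cone}\big(s:A(-f)\to A\big).$$
If $s=0$, then $\operatorname{Hom}(E,A)\ne0$. But
$$\operatorname{Hom}(E,A)=\operatorname{Hom}(\mathcal O_y,T_B^{-1}A[2])=\operatorname{Ext}^1(\mathcal O_y,A(2f))=0.$$
So $\operatorname{cone}(s)$ is a line bundle of degree $k$ on a fibre. That fibre is $C$, because $E$ is indecomposable. This gives (5.1). ∎

## 6. Proofs of the main results

*Proof of Theorem 1.2.* Let $U\subset\operatorname{Stab}^\dagger$ be the set of points lying in the chamber of some chart. It is open, and non-empty by Lemma 4.4.

Let $\sigma\in\overline U$. The support property holds uniformly near $\sigma$, so $Z_\sigma(\delta)\ne0$. By §3.3, a small ball around $\sigma$ is cut by finitely many walls into regions, and at least one region lies in the chamber of a chart.

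Any two regions are joined by a path which crosses walls only at general points. By Proposition 5.1 and Lemma 3.3, every region lies in the chamber of a chart. So $\overline U$ is open as well as closed, and it equals $\operatorname{Stab}^\dagger$. Since $\sigma$ lies in the closure of one of the regions, the statement about semistability follows. ∎

*Proof of Theorem 1.1.* By Proposition 4.3 and Lemma 4.4, it remains to show that an $R$-linear Fourier–Mukai autoequivalence $\Phi$ preserving $\operatorname{Stab}^\dagger$ lies in $G$.

For $y\notin X$, the object $\Phi(\mathcal O_y)$ is supported at $y$ by $R$-linearity. It has scalar endomorphisms and no negative self-extensions, so it is a shift of $\mathcal O_y$. The numbers $\chi(\pi^*E_i,\Phi(\mathcal O_y))$ do not depend on $y\in Y$. Hence $\Phi(\delta)=\pm\delta$.

As $U$ is dense, there is a geometric $\sigma$ such that $\Phi(\sigma)$ lies in the chamber of a chart $gF_I$. Put $\Theta=F_I^{-1}g^{-1}\Phi$. For $\Theta(\sigma)$, the skyscraper sheaves of the exceptional fibre of $Y_I$ are stable of one phase. So are the objects $\Theta(\mathcal O_x)$, $x\in X$. After changing $g$ by a shift, these two phases agree.

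The objects $\Theta(\mathcal O_x)$ have rank zero, so they are skyscraper sheaves by Lemma 4.1(3). Thus $\Theta$ sends every skyscraper sheaf on $Y$ to a shifted skyscraper sheaf, and the shift is zero by semicontinuity. Such a functor is the composition of an isomorphism $Y\to Y_I$ with a line bundle twist [Hu, Corollary 5.23]. The isomorphism is the identity off the exceptional fibre. So $I=\emptyset$, $\Theta$ is a line bundle twist, and $\Phi\in G$. ∎

*Proof of Theorem 1.3.* Let $\mathfrak H$ be the set of hearts obtained from $\mathcal B$ by the listed operations. Its members support stability conditions in $\operatorname{Stab}^\dagger$ by §4.3. It is preserved by $G$, by (4.1) and because line bundles normalise $G_0$.

Conversely, let $\Phi:D^b(\Lambda)\to D^b(Y)$ define an NCCR heart which supports a stability condition in $\operatorname{Stab}^\dagger$. By the graded form of [NV, Theorem 1.2], $\Lambda$ is obtained by mutations from the NCCR defining $\mathcal B$. Mutation functors act on hearts by simple tilts [KY]. So there is an $R$-linear equivalence $\Phi':D^b(\Lambda)\to D^b(Y)$ whose heart lies in $\mathfrak H$.

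The stability conditions on a fixed NCCR heart form a connected set. Hence $\Phi\Phi'^{-1}$ preserves $\operatorname{Stab}^\dagger$, and it lies in $G$ by Theorem 1.1. The heart of $\Phi$ therefore lies in $\mathfrak H$. ∎

## References

[ADM] N. Addington, W. Donovan, C. Meachan, *Mukai flops and $\mathbb P$-twists*, J. Reine Angew. Math. 748 (2019).

[BM] A. Bayer, E. Macrì, *The space of stability conditions on the local projective plane*, Duke Math. J. 160 (2011).

[BMS] A. Bayer, E. Macrì, P. Stellari, *The space of stability conditions on abelian threefolds, and on some Calabi–Yau threefolds*, Invent. Math. 206 (2016).

[BO] A. Bondal, D. Orlov, *Semiorthogonal decomposition for algebraic varieties*, arXiv:alg-geom/9506012.

[Bou] P. Bousseau, *Geometric helices on del Pezzo surfaces from tilting*, arXiv:2603.22065.

[Br1] T. Bridgeland, *Stability conditions on triangulated categories*, Ann. of Math. 166 (2007).

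[Br2] T. Bridgeland, *Stability conditions on K3 surfaces*, Duke Math. J. 141 (2008).

[BSm] T. Bridgeland, I. Smith, *Quadratic differentials as stability conditions*, Publ. Math. IHÉS 121 (2015).

[BSt] T. Bridgeland, D. Stern, *Helices on del Pezzo surfaces and tilting Calabi–Yau algebras*, Adv. Math. 224 (2010).

[CI] A. Craw, A. Ishii, *Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient*, Duke Math. J. 124 (2004).

[De] H. Dell, *Stability conditions on free abelian quotients*, Épijournal Géom. Algébrique (2025).

[FLZ] L. Fu, C. Li, X. Zhao, *Stability manifolds of varieties with finite Albanese morphisms*, Trans. Amer. Math. Soc. 375 (2022).

[HH] W. Hara, Y. Hirano, *Stability conditions on noncommutative crepant resolutions of 3-dimensional isolated singularities*, arXiv:2603.04858.

[Hu] D. Huybrechts, *Fourier–Mukai transforms in algebraic geometry*, Oxford University Press, 2006.

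[KO] S. Kuleshov, D. Orlov, *Exceptional sheaves on del Pezzo surfaces*, Izv. Ross. Akad. Nauk Ser. Mat. 58 (1994).

[KY] B. Keller, D. Yang, *Derived equivalences from mutations of quivers with potential*, Adv. Math. 226 (2011).

[NV] A. Nordskova, M. Van den Bergh, *NCCRs of cones over del Pezzo surfaces*, arXiv:2604.11319.

[To] Y. Toda, *Stability conditions and crepant small resolutions*, Trans. Amer. Math. Soc. 360 (2008).
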